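\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{remark}[prop]{Remark}
\def\om{\omega}
\def\Om{\Omega}
\def\al{\alpha}
\def\ga{\gamma}
\def\la{\lambda}
\def\ka{\kappa}
\def\vp{\varphi}
\def\ep{\epsilon}
\def\we{\wedge}
\def\p{\partial}
\def\pb{\bar\partial}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Sobolev inequalities and diameter estimates\\ for balanced metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a uniform Sobolev inequality, a lower bound for the volume of balls and a diameter bound for the balanced metrics which solve the form-type Calabi-Yau equation on a compact K\"ahler manifold. The constants depend only on the background data and on $L^p$ norms of the volume density and its reciprocal. This extends estimates of Guo, Phong, Song and Sturm to non-K\"ahler metrics. We also treat the balanced metrics associated with complex Hessian operators. Examples show that the diameter bound fails for general balanced metrics with fixed class and volume form, and that, in contrast with the K\"ahler case, an upper bound for the density does not always suffice.
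\end{abstract}

\section*{Introduction}

\textit{Balanced metrics.} Let $(X,\al)$ be a compact connected K\"ahler manifold of dimension $n\geq3$. We write $dd^c=i\p\pb$ and $dV=\al^n$, and we assume that $\int_XdV=1$. A Hermitian metric $\om$ on $X$ is \textit{balanced} if $d(\om^{n-1})=0$. Each positive definite $(n-1,n-1)$-form is the $(n-1)$-st power of exactly one Hermitian metric \cite{Mi}. Thus a balanced metric $\om_0$ and a smooth function $\vp$ determine a new balanced metric $\om$ of the same class by
\begin{equation}\label{I}
\om^{n-1}=\om_0^{n-1}+dd^c\vp\we\al^{n-2},
\end{equation}
provided the right hand side is positive definite. The \textit{density} of $\om$ is the function
$$f=\om^n/\al^n.$$
The problem of prescribing $f$ up to a constant factor, or equivalently of prescribing the Chern-Ricci form of $\om$, is the \textit{form-type Calabi-Yau equation}.

We also consider, for a K\"ahler form $\chi$ and $1\leq k\leq n-1$, the balanced metrics given by
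\begin{equation}\label{II}
\om^{n-1}=(\chi+dd^c\vp)^k\we\al^{n-1-k},
\end{equation}
again under the sole condition that the right hand side is positive definite. For $k=1$ this is a special case of (\ref{I}). For $k=n-1$ we get the K\"ahler metrics in the class of $\chi$. In general the Laplacian of $\om$ is, up to a positive factor, the linearization of the complex $(k+1)$-Hessian operator at $\vp$.

\bigskip
\textit{Background.} The form-type equation was introduced by Fu, Wang and Wu \cite{FWW}. Tosatti and Weinkove \cite{TW} solved it for all smooth data, and so obtained a Calabi-Yau theorem for balanced metrics on K\"ahler manifolds. The solutions are in general not K\"ahler. Versions on Hermitian manifolds are in \cite{STW}. Uniform bounds for potentials under integral conditions on the density were proved by Guo and Phong \cite{GP} and by Klemyatin, Liang and Wang \cite{KLW}.

For K\"ahler metrics much more is known. Guo, Phong, Song and Sturm \cite{GPSS1}, \cite{GPSS2}, \cite{GPSS3} discovered that a bound for the class and an $L^p$ bound for $f$, $p>1$, control the diameter, the volume of balls, the Green function and the Sobolev constant, with no assumption on the curvature. The nondegeneracy condition of their first paper was removed in \cite{GPSS3}, by Guedj and T\^o \cite{GT} and by Vu \cite{Vu}.

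It is natural to ask whether the volume form controls the geometry of balanced metrics in the same way. To our knowledge this question has been open, also for the solutions of the form-type equation. The K\"ahler proofs rest on the identity $\tr_\om\chi=n-\Delta_\om\vp$, valid when $\om=\chi+dd^c\vp$. For the metrics (\ref{I}) the Laplacian of $\vp$ contains instead an indefinite quadratic expression in the Hessian of $\vp$. Comparison geometry is not available either, since the Chern-Ricci form does not bound the Riemannian Ricci tensor.

\bigskip
\textit{New results.} We answer the question for the Sobolev constant, the volume of balls and the diameter. Suppose that
\begin{equation}\label{HI}
\om\text{ is given by (\ref{I})},\qquad p>n-1,\qquad \|f\|_{p}\leq K,\quad\|1/f\|_p\leq K,
\end{equation}
or that
\begin{equation}\label{HII}
\om\text{ is given by (\ref{II})},\qquad p>\frac{n-1}{k},\qquad \|f\|_{p}\leq K,
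\end{equation}
the norms being taken with respect to $dV$. Then $\om$ satisfies a uniform Sobolev inequality with every exponent below the Euclidean one (Theorem \ref{sobolev}). The diameter is uniformly bounded, balls of radius $r\leq1$ have volume at least $c_\ep r^{2n+\ep}$, and the family of such metrics is precompact in the Gromov-Hausdorff topology (Theorem \ref{geometry}). This applies to the metrics of Tosatti and Weinkove (Corollary \ref{tw}). For $k=n-1$ the condition in (\ref{HII}) is the K\"ahler condition $p>1$.

For arbitrary balanced metrics the answer is negative. In every dimension $n\geq3$ there are Chern-Ricci flat balanced metrics on a torus which have the same class, the same volume form and unbounded diameter (Theorem \ref{ex1}). Moreover the condition on $1/f$ in (\ref{HI}) cannot be dropped (Theorem \ref{ex2}).

The main new point is Lemma \ref{key}, a pointwise inequality which replaces the K\"ahler identity above. We combine it with a device of Dinew and Ko\l odziej \cite[Proposition 2.1]{DK}: one solves a Monge-Amp\`ere equation whose right hand side is adapted to the quantity to be estimated, and passes to another operator by the arithmetic-geometric mean inequality. Auxiliary Monge-Amp\`ere equations are also the basic tool of \cite{GPSS1} and \cite{GT}.

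Our Sobolev inequality has an $L^2$ term on the right hand side. We do not obtain the Poincar\'e inequality or the Green function bound which hold for K\"ahler metrics, and we use that the background form $\al$ is K\"ahler.

\section{Preliminaries}

\textit{Linear algebra.} In an $\al$-unitary frame we identify real $(1,1)$-forms with Hermitian matrices, so that $\al$ becomes the identity $I$. We put $\<A,\ga\>=\tr(A\ga)$. The \textit{matrix} of a real $(n-1,n-1)$-form $\Om$ is the Hermitian matrix $A$ defined by
$$n\,\Om\we\ga=\<A,\ga\>\,\al^n\quad\text{for all real $(1,1)$-forms }\ga .$$
For a Hermitian metric $\om$ with density $f$, the matrix of $\om^{n-1}$ is
\begin{equation}\label{AD}
A=f\,\om^{-1},\qquad\text{and}\qquad D:=\det A=f^{n-1}.
\end{equation}

Let $S_m(\ga)=\ga^m\we\al^{n-m}/\al^n$ and $\Gamma_m=\{\ga:S_1(\ga)>0,\dots,S_m(\ga)>0\}$. We use the following classical facts.
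\begin{enumerate}
\item (Arithmetic-geometric mean inequality) If $A,\ga>0$, then $\<A,\ga\>\geq n(\det A\det\ga)^{1/n}$.
\item (Maclaurin's inequality) If $\eta>0$, then $S_m(\eta)^{1/m}\geq(\det\eta)^{1/n}$.
\item (G\aa rding \cite{Ga}) $\Gamma_m$ is a connected component of $\{S_m>0\}$, and for $\ga,\eta\in\Gamma_m$
$$\ga^{m-1}\we\eta\we\al^{n-m}\geq S_m(\ga)^{(m-1)/m}S_m(\eta)^{1/m}\al^n .$$
\end{enumerate}

Denote by $N_k(\ga)$ the matrix of $\ga^k\we\al^{n-1-k}$. If $\ga$ is diagonal with entries $\mu_j$, then $N_k(\ga)$ is diagonal, and its $i$-th entry is the average of the products of $k$ distinct numbers $\mu_j$, $j\neq i$. In particular
$$N_1(\ga)=\frac{(\tr\ga)I-\ga}{n-1}.$$
The map $N_1$ is linear, symmetric with respect to $\<\cdot,\cdot\>$, and preserves the order of Hermitian matrices. Its inverse is $A\mapsto(\tr A)I-(n-1)A$. Products of semipositive $(1,1)$-forms are positive, so $\ga'\geq\ga\geq0$ implies $N_k(\ga')\geq N_k(\ga)$.

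The next lemma is known; compare \cite{Wa}.

\begin{lemma}\label{newton}
Let $1\leq k\leq n-1$.
\begin{enumerate}
\item[(a)] If $\ga>0$, then $\det N_k(\ga)\geq(\det\ga)^k$.
\item[(b)] If $\ga\in\Gamma_k$ and $N_k(\ga)>0$, then $\<N_k(\ga),\ga\>\leq n\,(\det N_k(\ga))^{\frac{k+1}{nk}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $i$-th eigenvalue of $N_k(\ga)$ is at least $(\prod_{j\neq i}\mu_j)^{k/(n-1)}$. Multiplying over $i$ gives (a).

The left hand side in (b) equals $nS_{k+1}(\ga)$, so we may assume that this number is positive. Then $\ga\in\Gamma_{k+1}$. The inequalities of G\aa rding and Maclaurin, applied with $\eta=N_k(\ga)^{-1}$, give
$$1=\frac{\ga^k\we\eta\we\al^{n-1-k}}{\al^n}\geq S_{k+1}(\ga)^{\frac k{k+1}}(\det N_k(\ga))^{-1/n},$$
which is (b).
\end{proof}

\bigskip
\textit{The Monge-Amp\`ere equation.} We write $\al_v=\al+dd^cv$. By Yau's theorem \cite{Y}, for every smooth $H>0$ with $\int_XH\,dV=1$ there is a smooth $v$ with $\al_v>0$ and $\al_v^n=H\al^n$. By Ko\l odziej's estimate \cite{K}, for $r>1$ the oscillation of $v$ is bounded in terms of $X$, $\al$, $r$ and an upper bound for $\|H\|_r$. We need these results in the following form.

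\begin{prop}\label{aux}
Let $r>1$ and let $h\geq0$ be continuous with $\|h\|_r\leq1$. Then there is a smooth function $v$ such that
$$\al_v>0,\qquad\det\al_v\geq h/3,\qquad -C\leq v\leq0,$$
where $C$ depends only on $X$, $\al$ and $r$.
\end{prop}

\begin{proof}
Choose a smooth $h'$ with $h+1\leq h'\leq h+2$. Its integral lies in $[1,3]$. Apply the two theorems to $H=h'/\int_Xh'\,dV$, which satisfies $H\geq h/3$ and $\|H\|_r\leq3$.
\end{proof}

\bigskip
\textit{The Dirichlet form of a balanced metric.} Let $A$ be the matrix of $\om^{n-1}$. For a real Lipschitz function $u$ put
$$E(u)=\int_X|\p u|^2_\om\,\om^n=\int_X\<A,i\p u\we\pb u\>\,dV.$$
Up to a dimensional factor this is the Dirichlet integral of the Riemannian metric associated with $\om$. The balanced condition enters our estimates only through the following standard inequality.

\begin{lemma}\label{hardy}
If $\om$ is balanced, $\psi$ is smooth and $u$ is Lipschitz, then
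$$\int_Xu^2e^\psi\<A,dd^c\psi\>\,dV\leq e^{\sup\psi}E(u).$$
\end{lemma}

\begin{proof}
The form $\Om=\om^{n-1}$ is closed, so by Stokes' theorem
$$\int_Xu^2\,dd^c(e^\psi)\we\Om=-2\,{\rm Re}\int_Xue^\psi\,i\p u\we\pb\psi\we\Om .$$
Put $\xi=\p u+u\,\p\psi$. Since $dd^c(e^\psi)=e^\psi(dd^c\psi+i\p\psi\we\pb\psi)$, the identity can be written as
$$\int_Xu^2e^\psi dd^c\psi\we\Om=\int_Xe^\psi\,i\p u\we\pb u\we\Om-\int_Xe^\psi\,i\xi\we\bar\xi\we\Om .$$
The last integral is nonnegative.
\end{proof}

\section{$L^\infty$ estimates and the Sobolev inequality}

In this section $\om$ satisfies (\ref{HI}) or (\ref{HII}), and $A$, $D$ are as in (\ref{AD}). In the first case we set $k=1$ and denote by $A_0$ the matrix of $\om_0^{n-1}$, so that
$$A=A_0+N_1(dd^c\vp).$$
In the second case $A=N_k(\chi_\vp)$, where $\chi_\vp=\chi+dd^c\vp$. We fix $\ka\in(0,1)$ such that
$$\ka I\leq A_0\leq\ka^{-1}I,\qquad\text{respectively}\qquad\chi\geq\ka\al .$$
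With $r_0=pk/(n-1)>1$, the function $D^{1/k}$ is bounded in $L^{r_0}$. Under (\ref{HI}) so is $1/D$. We normalize $\vp$ by $\sup_X\vp=0$. The constants $c,C,C_1,\dots$ depend only on $X$, $\al$, $\om_0$ or $\chi$, $p$, $K$, and on the exponents appearing in the statement at hand.

In the case (\ref{II}) we have $\chi_\vp\in\Gamma_k$ everywhere. Indeed, this holds at a minimum point of $\vp$, the function $S_k(\chi_\vp)=\tr A/n$ is positive, and $X$ is connected.

We first bound the potential. Estimates of this type are known (\cite{GP}, \cite{KLW}). We include a short proof covering both cases, in the spirit of the subsolution arguments of \cite{GL}.

\begin{prop}\label{linfty}
We have $-C\leq\vp\leq0$.
\end{prop}

\begin{proof}
Let $v$ be smooth with $\al_v>0$. We claim that
\begin{equation}\label{touch}
D^{1/k}\geq\ka^n\det\al_v\quad\text{at each minimum point of }\vp-\ka v .
\end{equation}
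At such a point $dd^c\vp\geq\ka\,dd^cv$. In the case (\ref{I}) this gives $A\geq\ka I+\ka N_1(dd^cv)=N_1(\ka\al_v)$. In the case (\ref{II}) it gives $\chi_\vp\geq\ka\al_v$, hence $A\geq N_k(\ka\al_v)$. The claim follows from Lemma \ref{newton}(a).

Next, $\tr dd^c\vp\geq-C$. In the first case this holds because $\tr A>0$, and in the second because $\chi_\vp\in\Gamma_1$. Green's formula for the fixed metric $\al$ now yields $\|\vp\|_1\leq C$.

Fix $r\in(1,r_0)$. For $t>0$ let $\eta:X\to[0,1]$ be continuous, equal to $1$ on $\{\vp\leq-t\}$ and to $0$ on $\{\vp\geq-t/2\}$. Put $h=6\ka^{-n}D^{1/k}\eta$. By the inequalities of H\"older and Chebyshev,
$$\|h\|_r\leq C\,t^{-(1/r-1/r_0)},$$
so we can fix $t\leq C$ for which $\|h\|_r\leq1$. Take $v$ from Proposition \ref{aux} and let $x$ be a minimum point of $\vp-\ka v$. By (\ref{touch}) we have $D^{1/k}\geq2D^{1/k}\eta$ at $x$, and therefore $\vp(x)>-t$. It follows that $\vp\geq-t-\ka\osc v$ on $X$.
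\end{proof}

\begin{remark}
The exponent $(n-1)/k$ is optimal for this proposition. Take $\chi=\al$ and $\vp=\delta\zeta\log(|z|^2+\ep)$, where $\zeta$ is a cut-off function in a chart and $\delta>0$ is small. Then $\al/2\leq\chi_\vp\leq C|z|^{-2}\al$ in the chart, so $f\leq C|z|^{-2kn/(n-1)}$. Thus $f$ stays bounded in $L^p$ for $p<(n-1)/k$, while $\osc\vp\to\infty$ as $\ep\to0$.
\end{remark}

The trace of $A$ is not controlled pointwise by its determinant. The next lemma says that $\vp$ can absorb it, with an error that depends on the determinant alone. Define
$$w=D^{1/n}+D^{-1/n}\ \text{ in the case (\ref{HI})},\qquad w=D^{1/(nk)}\ \text{ in the case (\ref{HII})}.$$
In both cases $\|w\|_{nr_0}\leq C$.

\begin{lemma}\label{key}
At every point of $X$
$$\<A,dd^c\vp\>\leq-\frac\ka n\tr A+C_0\,D^{1/n}w,$$
where $C_0$ depends only on $n$ and $\ka$.
\end{lemma}

\begin{proof}
In the case (\ref{HII}) we use Lemma \ref{newton}(b):
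$$\<A,dd^c\vp\>=\<A,\chi_\vp\>-\<A,\chi\>\leq nD^{\frac{k+1}{nk}}-\ka\tr A=nD^{1/n}w-\ka\tr A .$$

In the case (\ref{HI}) put $\ga=N_1^{-1}(A)$ and $\ga_0=N_1^{-1}(A_0)$, so that $dd^c\vp=\ga-\ga_0$. The form $\ga_0$ may have a negative eigenvalue, and the previous argument does not apply. By the symmetry of $N_1$,
\begin{equation}\label{split}
\<A,dd^c\vp\>=\<A,\ga\>-\<\ga,A_0\>.
\end{equation}
Choose a unitary frame in which $A$ is diagonal, with entries $\la_1\geq\dots\geq\la_n>0$, and let $T=\tr A$. Then $\ga$ is diagonal with entries
$$\mu_i=T-(n-1)\la_i,\qquad\sum_i\mu_i=T,\qquad T/n\leq\mu_n\leq T .$$
Put $\rho=(\mu_1^2+\dots+\mu_{n-1}^2)^{1/2}$. Since $\la_i=(T-\mu_i)/(n-1)$,
$$\<A,\ga\>=\frac{T^2-\mu_n^2-\rho^2}{n-1}=\la_n(T+\mu_n)-\frac{\rho^2}{n-1}\leq2\la_nT-\frac{\rho^2}{n-1}.$$
The diagonal entries of $A_0$ lie in $[\ka,\ka^{-1}]$, so
$$\<\ga,A_0\>\geq\frac{\ka T}n-\frac{\sqrt{n-1}}\ka\,\rho\geq\frac{\ka T}n-\frac{\rho^2}{2(n-1)}-\frac{(n-1)^2}{2\ka^2}.$$
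Inserting both estimates into (\ref{split}) we get
$$\<A,dd^c\vp\>\leq-\frac{\ka T}n+\frac{(n-1)^2}{2\ka^2}+B,\qquad B=2\la_nT-\frac{\rho^2}{2(n-1)} .$$
As $D^{1/n}w=1+D^{2/n}$, it remains to show that $B\leq C(n)D^{2/n}$.

We may assume that $B>0$. Then
\begin{equation}\label{second}
\la_{n-1}\geq\frac T{16(n-1)}.
\end{equation}
Indeed, if $\rho\leq T/2$, then $\la_{n-1}=(T-\mu_{n-1})/(n-1)\geq T/(2n-2)$. If $\rho>T/2$, then $B>0$ forces $\la_n>T/(16(n-1))$. From (\ref{second}) we obtain $D\geq c(n)\la_nT^{n-1}$. Since $\la_n\leq T$,
$$B\leq2\la_nT\leq2(\la_nT^{n-1})^{2/n}\leq C(n)D^{2/n}.\qedhere$$
\end{proof}

We now bring in the auxiliary equation.

\begin{prop}\label{weighted}
Let $1<s<n/(n-1)$. Then every Lipschitz function $u$ satisfies
$$\|u^2D^{1/n}\|_s\leq C_1\Big(E(u)+\int_Xu^2D^{1/n}w\,dV\Big).$$
\end{prop}

\begin{proof}
The conjugate exponent $s'$ is greater than $n$. Let $g\geq0$ be continuous with $\|g\|_{s'}\leq1$. Apply Proposition \ref{aux} with $r=s'/n$ and $h=g^n$. For the resulting function $v$ the arithmetic-geometric mean inequality gives
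$$\tr A+\<A,dd^cv\>=\<A,\al_v\>\geq n(Dg^n/3)^{1/n}\geq D^{1/n}g .$$
Put $\psi=v-\frac n\ka\vp$. By Lemma \ref{key} the trace of $A$ cancels:
$$\<A,dd^c\psi\>\geq D^{1/n}g-\frac{nC_0}\ka D^{1/n}w .$$
By Propositions \ref{aux} and \ref{linfty} we have $|\psi|\leq C$, with $C$ independent of $g$. Lemma \ref{hardy} therefore yields
$$\int_Xu^2D^{1/n}g\,dV\leq C_1\Big(E(u)+\int_Xu^2D^{1/n}w\,dV\Big).$$
Take the supremum over $g$.
\end{proof}

\begin{theorem}\label{sobolev}
Assume (\ref{HI}) or (\ref{HII}), and let $1<q<n/(n-1)$. Then for every Lipschitz function $u$ on $X$
$$\Big(\int_X|u|^{2q}\,\om^n\Big)^{1/q}\leq C\int_X\big(|\p u|_\om^2+u^2\big)\,\om^n ,$$
where $C$ depends only on $X$, $\al$, $\om_0$ (respectively $\chi$), $p$, $K$ and $q$.
\end{theorem}

\begin{proof}
Let $s_0=n/(n-1)$. Fix $s\in(q,s_0)$ so close to $s_0$ that
\begin{equation}\label{choice}
s'<nr_0\qquad\text{and}\qquad\frac{1-q/s_0}{1-q/s}\leq p .
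\end{equation}
This is possible because $r_0>1$ and $p>1$.

For $M>1$, H\"older's inequality and the bound for $\|w\|_{nr_0}$ give
$$\int_{\{w>M\}}u^2D^{1/n}w\,dV\leq C\,M^{1-nr_0/s'}\,\|u^2D^{1/n}\|_s .$$
We fix $M$ for which the factor in front of the norm is at most $1/(2C_1)$.

On the set $\{w\leq M\}$ we have $D^{1/n}w\leq Cf$. In the case (\ref{HI}) this holds because $M^{-n}\leq D\leq M^n$ there. In the case (\ref{HII}) it holds because $D\leq M^{nk}$ there and
$$D^{1/n}w/f=D^{\frac{n-1-k}{nk(n-1)}}$$
has a nonnegative exponent. Proposition \ref{weighted} now implies
\begin{equation}\label{almost}
\|u^2D^{1/n}\|_s\leq C\Big(E(u)+\int_Xu^2\,\om^n\Big).
\end{equation}

Finally $D^{1/n}=f^{1/s_0}$, so H\"older's inequality gives
$$\int_X|u|^{2q}\om^n=\int_X(u^2D^{1/n})^qf^{1-q/s_0}dV\leq\|u^2D^{1/n}\|_s^q\Big(\int_Xf^{\frac{1-q/s_0}{1-q/s}}dV\Big)^{1-q/s}.$$
The last integral is bounded by the second condition in (\ref{choice}). Together with (\ref{almost}) this proves the theorem.
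\end{proof}

\begin{remark}
Even for a single smooth metric the inequality fails when $q>n/(n-1)$, as one sees by concentrating $u$ at a point.
\end{remark}

\section{Diameter and volume estimates}

The passage from a Sobolev inequality to the geometric estimates is standard. Balls, distances and eigenvalues refer to the Riemannian metric associated with $\om$.

\begin{theorem}\label{geometry}
Assume (\ref{HI}) or (\ref{HII}), and let $\nu>2n$. There are constants $c,C>0$, depending only on $X$, $\al$, $\om_0$ (respectively $\chi$), $p$, $K$ and $\nu$, such that:
\begin{enumerate}
\item[(a)] $\int_{B(x,r)}\om^n\geq c\,r^\nu$ for all $x\in X$ and $0<r\leq1$;
\item[(b)] $\diam(X,\om)\leq C$;
\item[(c)] the $j$-th eigenvalue $\Lambda_j$ of the Laplace-Beltrami operator satisfies $1+\Lambda_j\geq c\,j^{2/\nu}$.
\end{enumerate}
For fixed background data, $p$ and $K$, the spaces $(X,\om)$ form a precompact family in the Gromov-Hausdorff topology.
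\end{theorem}

\begin{proof}
Put $q=\nu/(\nu-2)$, so that $1<q<n/(n-1)$, and let $V(r)=\int_{B(x,r)}\om^n$. Theorem \ref{sobolev} applied to $u=\max(r-d(x,\cdot),0)$ gives, for $r\leq1$,
$$V(r)\geq c\,r^2\,V(r/2)^{1/q}.$$
Iterating, we get
$$V(r)\geq V(2^{-l}r)^{q^{-l}}\prod_{j=0}^{l-1}\big(c\,4^{-j}r^2\big)^{q^{-j}}.$$
For each individual smooth metric, $V(\delta)$ is comparable with $\delta^{2n}$ as $\delta\to0$. Hence the first factor tends to $1$ as $l\to\infty$. Since $2\sum_{j\geq0}q^{-j}=\nu$, we obtain (a).

The total volume is $\|f\|_1\leq K$. By (a), a family of disjoint balls of radius $r\leq1$ has at most $Cr^{-\nu}$ members. Taking unit balls centered along a minimizing geodesic we get (b). The precompactness then follows from Gromov's criterion.

By \cite[Section 2.4]{Da}, the Sobolev inequality bounds the heat kernel by $Ct^{-\nu/2}$ for $t\leq1$. Integrating along the diagonal gives $je^{-t\Lambda_j}\leq Ct^{-\nu/2}$. The choice $t=1/(1+\Lambda_j)$ gives (c).
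\end{proof}

We apply this to the form-type equation. Tosatti and Weinkove \cite{TW} proved that for every smooth function $F$ there are a unique constant $b$ and a unique metric $\om$ of the form (\ref{I}) such that
\begin{equation}\label{eq}
\om^n=e^{F+b}\al^n .
\end{equation}
The constant $b$ is not determined by cohomology, so it has to be estimated.

\begin{corollary}\label{tw}
Let $p>n-1$, and let $F$ be smooth with
$$\int_Xe^F\,dV=1,\qquad\|e^F\|_p\leq K,\qquad\|e^{-F}\|_p\leq K .$$
Then the solution $\om$ of (\ref{eq}) satisfies the conclusions of Theorems \ref{sobolev} and \ref{geometry}, with constants which depend on $F$ only through $p$ and $K$. If $\om_0^{n-1}=\chi\we\al^{n-2}$ for a K\"ahler form $\chi$, in particular if $\om_0=\al$, the bound for $e^{-F}$ is not needed.
\end{corollary}

\begin{proof}
It suffices to show that $|b|\leq C$ without using the bound for $e^{-F}$. Since $D^{1/n}\leq\tr A/n$,
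$$e^{\frac{n-1}nb}\int_Xe^{\frac{n-1}nF}dV\leq\int_X\om^{n-1}\we\al=\int_X\om_0^{n-1}\we\al .$$
The integral on the left is bounded below, by H\"older interpolation of $\|e^F\|_1=1$ between the exponents $(n-1)/n$ and $p$. Hence $b\leq C$.

For the lower bound apply Proposition \ref{aux} with $r=p/(n-1)$ and $h=(e^F/K)^{n-1}$. The proof of (\ref{touch}) used no bound for the density. At a minimum point of $\vp-\ka v$ it gives $e^{(n-1)(F+b)}\geq\ka^nh/3$, that is, $e^{(n-1)b}\geq\ka^nK^{1-n}/3$.
\end{proof}

\section{Metrics of unbounded diameter on tori}

Let $\mathbb T=\mathbb C/(\mathbb Z+i\mathbb Z)$, $X=\mathbb T^n$ and $\al=\sum_ji\,dz_j\we d\bar z_j$. The normalization of the total volume plays no role here.

The first example shows that the class and the volume form of a balanced metric do not bound its diameter. Diagonal balanced metrics on tori were already used in \cite{FWW} to show that these data do not determine the metric.

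\begin{theorem}\label{ex1}
For each $n\geq3$ there are balanced metrics $\om_\ep$ on $\mathbb T^n$ such that the class of $\om_\ep^{n-1}$ does not depend on $\ep$, $\om_\ep^n=\al^n$, and $\diam(X,\om_\ep)\to\infty$ as $\ep\to0$.
\end{theorem}

\begin{proof}
For a smooth function $h>0$ on $\mathbb T$ let $\om$ be the diagonal metric with entries
$$h(z_2)h(z_3),\quad\frac1{h(z_3)},\quad\frac1{h(z_2)},\quad1,\ \dots,\ 1 .$$
Then $\om^n=\al^n$ and $A=\om^{-1}$. The $j$-th entry of $A$ does not depend on $z_j$, so $\om^{n-1}$ is closed. Its class is given by the mean value of $A$, which is determined by the mean values of $h$ and $1/h$.

For $0<\ep<1/100$ put $\ell_\ep(r)=(r^2+\ep)\log^2(r^2+\ep)$. Let $0\leq\zeta\leq1$ be a smooth function supported in $\{|z|<1/5\}$ and equal to $1$ on $\{|z|\leq1/10\}$. Let $\eta\geq0$ be a nonzero smooth function supported in $\{|z-i/2|<1/5\}$. For $t\geq0$ define
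$$H(z)=\zeta(z)\log\ell_\ep(|z|)+t\eta(z),\qquad h(z)=\exp\big(H(z)-H(z+1/2)\big).$$
Since $h(z+1/2)=1/h(z)$, the functions $h$ and $1/h$ have the same mean value. We have $\ell_\ep<1$ on $[0,1/5]$, so for $t=0$ this mean value is at most
$$1+\pi\int_\ep^{\ep+1/25}\frac{dx}{x\log^2x}\leq1+\frac\pi{\log20}<3 .$$
It tends to infinity with $t$. We choose $t=t(\ep)$ for which it equals $3$. This defines $\om_\ep$, and the class of $\om_\ep^{n-1}$ is independent of $\ep$.

Consider $\rho=\max(|z_2|,|z_3|)$ on the set where $\rho\leq1/10$. There $h(z_j)=\ell_\ep(|z_j|)\leq\ell_\ep(\rho)$ for $j=2,3$, because $\ell_\ep$ increases on $[0,1/10]$. So the second and third entries of $\om_\ep$ are at least $1/\ell_\ep(\rho)$. Every path from $\{\rho=0\}$ to $\{\rho=1/10\}$ thus has length at least
$$c\int_0^{1/10}\frac{d\rho}{(\rho^2+\ep)^{1/2}\,|\log(\rho^2+\ep)|}.$$
This tends to infinity as $\ep\to0$, by Fatou's lemma.
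\end{proof}

The second example concerns the metrics (\ref{I}). It shows that the difference between the hypotheses (\ref{HI}) and (\ref{HII}) is not an artefact of the proof.

\begin{theorem}\label{ex2}
For each $n\geq3$ there are a flat metric $\om_0$ on $\mathbb T^n$ and metrics $\om_\ep$ of the form (\ref{I}) whose densities $f_\ep$ are uniformly bounded above, while $\diam(X,\om_\ep)\to\infty$ as $\ep\to0$. If $n\geq4$, the integrals $\int_Xf_\ep^{-p}\,dV$ also stay bounded for every $0<p<n-3$.
\end{theorem}

\begin{proof}
Define $\om_0$ by $(n-1)A_0={\rm diag}(1,1,3,\dots,3)$. Let $\theta_0$ be a smooth positive nondecreasing function on $(0,\infty)$, equal to $1$ for $s\geq1/8$, such that for $s\leq1/16$
$$\theta_0(s)=\exp(-s^{-2})\quad\text{if }n=3,\qquad\theta_0(s)=s^{\frac{n-1}{n-3}}\quad\text{if }n\geq4 .$$
Put $\theta(s)=\theta_0(s+\ep)$, $y=(z_1,z_2)$ and $s=|y|^2$. The function
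$$\vp=\int_{|y|^2}^\infty(1-\theta(\sigma))\,d\sigma$$
vanishes for $|y|^2\geq1/8$, so it defines a smooth function on $X$. The form $\beta=dd^c(|y|^2+\vp)$ on $\mathbb T^2$ has the eigenvalue $\theta+s\theta'$ on the radial complex line and the eigenvalue $\theta$ on its orthogonal complement. Both are positive and bounded above uniformly in $\ep$.

From $A=A_0+N_1(dd^c\vp)$ we get the block decomposition
$$(n-1)A=\big((\tr\beta)I_2-\beta\big)\oplus(1+\tr\beta)I_{n-2}.$$
Thus $A>0$, and (\ref{I}) defines a metric $\om_\ep$. Its density satisfies
$$c\,\big(\theta(\theta+s\theta')\big)^{\frac1{n-1}}\leq f_\ep\leq C .$$
For $n\geq4$ this gives $f_\ep\geq c|y|^{4/(n-3)}$ near $y=0$, and $f_\ep\geq c$ away from $y=0$. The assertion about $f_\ep^{-p}$ follows.

The radial line is an eigenspace of $A$ with eigenvalue $\theta/(n-1)$. By (\ref{AD}) it is an eigenspace of $\om_\ep$ with eigenvalue $G_\ep(s)=(n-1)f_\ep/\theta$. For $s+\ep\leq1/16$ we obtain
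$$G_\ep\geq c\Big(1+\frac{s\theta'}\theta\Big)^{1/2}\geq\frac{c\,s^{1/2}}{(s+\ep)^{3/2}}\quad(n=3),\qquad G_\ep\geq c\,\theta^{-\frac{n-3}{n-1}}=\frac c{s+\ep}\quad(n\geq4).$$
In both cases $\liminf_{\ep\to0}G_\ep(s)\geq c/s$ for $0<s<1/16$. The distance from $\{y=0\}$ to $\{|y|=1/5\}$ is at least $c\int_0^{1/5}G_\ep(r^2)^{1/2}dr$, which tends to infinity by Fatou's lemma.
\end{proof}

\begin{remark}
For $n\geq4$, Theorems \ref{geometry} and \ref{ex2} place the critical integrability exponent of $1/f$ in (\ref{HI}) between $n-3$ and $n-1$. We do not know its exact value. We also do not know whether the exponent required of $f$ itself can be lowered below the range in which the potential is bounded.
\end{remark}

\end{document}
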